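\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\oi}{\{0,1\}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\algo}{\mathcal{A}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\hyb}[2]{\mathrm{Q}(#1;#2)}
\newcommand{\qua}[1]{\mathrm{Q}(#1)}
\newcommand{\leak}[1]{\mathrm{Q}^{\mathrm{leak}}_p(#1)}
\newcommand{\cla}[1]{\mathrm{R}(#1)}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tomega}{\widetilde{\Omega}}
\newcommand{\func}[1]{\textup{\textsc{#1}}}
\newcommand{\Xor}{\func{Xor}}
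\newcommand{\For}{\func{For}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\expt}{\mathbb{E}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\supp}{supp}

\title{Hybrid Decision Trees: A Short Parity Removes the Quantum Speedup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\hyb{f}{q}$ be the query complexity of $f$ for classical decision trees that may call quantum subroutines of at most $q$ queries each.
Sun and Zheng conjectured that $\hyb{f\circ\Xor_m}{q}=\Omega(m\,\cla{f})$ for every $n$-bit partial Boolean function $f$ when $m=Cq\log n$.
They proved this, up to logarithmic factors, for $q=1$ and a variant of Simon's problem.
We show the following.
\begin{itemize}
\item The conjecture holds for every $f$ and every $q$. It already holds for $m\ge q\log(2\cla{f})$, whatever the input length of $f$.
\item The logarithm can be dropped at a polynomial loss. For every $m>2q$,
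\[
\hyb{f\circ\Xor_m}{q}=\Omega\!\left(m\,\cla{f}^{1-2q/m}/\log^2(2\cla{f})\right).
\]
No such bound holds for $m\le q$, so the range of $m$ is optimal up to a factor of two.
\item Both lower bounds extend from parity to an arbitrary inner function, with its threshold degree in place of $m$. They follow from a classical simulation of the whole output distribution.
\end{itemize}
\end{abstract}

\section{Introduction}

Suppose that a quantum computer must be measured completely after every $q$ queries, while the classical computer that controls it is unrestricted.
How much of a quantum speedup survives?
For some problems all of it does.
Forrelation needs only a constant number of one-query subroutines, although its randomized query complexity is $\Omega(\sqrt n/\log n)$~\cite{AA18}.
But this relies on each input bit being available in a single query.
If every bit is split into $m$ shares whose parity is that bit, then an unrestricted quantum algorithm slows down by a factor of at most $m$, whereas a short subroutine can no longer recover even one bit.
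It is natural to expect that many short subroutines, chosen adaptively, then do no better than a classical algorithm.

Sun and Zheng~\cite{SZ19} introduced hybrid decision trees, stated this expectation as a conjecture, and proved one case of it.
This paper proves the conjecture in general and in a stronger form.

\paragraph{Earlier work.}
Tight hybrid bounds are known for search~\cite{SZ19}, for collision finding~\cite{HLS24}, and for phase estimation, amplitude estimation and the two-level AND-OR tree~\cite{AGK26}.
There are also lower bounds for all functions, in terms of block sensitivity~\cite{SZ19} and, for a dephasing oracle, fractional block sensitivity~\cite{ARS26}.
These two measures exceed the quantum query complexity at most quadratically.
Exponential separations come from the study of quantum depth~\cite{CCL20,CM20}, where even depths that differ by one have been separated~\cite{HL22}.
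Those results concern particular oracle problems.
To our knowledge, none of this work bounds the hybrid complexity of $f\circ\Xor_m$ in terms of $\cla{f}$ for a general $f$, and the conjecture has remained open even for $q=1$.

\subsection{Computation model}\label{subsec:model}

We write $\cla{f}$ and $\qua{f}$ for the randomized and quantum query complexities of $f$ with error $1/3$.
A quantum query to $x$ applies $O_x\ket{i}\ket{b}=\ket{i}\ket{b\oplus x_i}$ to a query register and an answer register, and leaves the work register alone.

\paragraph{Hybrid decision trees.}
We use the model of~\cite{SZ19}.
A \emph{hybrid decision tree} is a finite rooted tree with a quantum query algorithm at each internal node and an output at each leaf.
At an internal node we run its algorithm from a fresh state, measure all registers, and move to the child named by the outcome.
The \emph{cost} is the largest total number of queries on a path from the root to a leaf.
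The tree is \emph{$q$-limited} if no node makes more than $q$ queries.
The least cost of a $q$-limited tree that computes $f$ with error at most $1/3$ is $\hyb{f}{q}$.
For $q\ge1$ we have $\qua{f}\le\hyb{f}{q}\le\cla{f}$.

\paragraph{Gadgets.}
Let $g$ be a nonconstant partial Boolean function on $m$ bits.
An input $x\in\oi^{nm}$ of $f\circ g$ consists of $n$ \emph{blocks} of $m$ bits, and a query names a pair $(i,j)\in[n]\times[m]$.
The \emph{threshold degree} $\deg_\pm(g)$ is the least degree of a real polynomial that is positive on $g^{-1}(0)$ and negative on $g^{-1}(1)$.
Throughout the paper,
\[
d:=\lceil \deg_\pm(g)/2\rceil .
\]
This is the number of quantum queries needed to compute $g$ with any positive bias~\cite{MNR11}.
For $g=\Xor_m$ we have $d=\lceil m/2\rceil$.

We use the standard dual description of threshold degree (see, e.g.,~\cite{BIVW16}).
There are distributions $\mu_0$ on $g^{-1}(0)$ and $\mu_1$ on $g^{-1}(1)$ such that
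\begin{equation}\label{eq:moments}
\expt_{y\sim\mu_0}P(y)=\expt_{y\sim\mu_1}P(y)\qquad\text{for every polynomial $P$ of degree at most $2d-2$.}
\end{equation}
Indeed, map each $y$ to the vector of its monomials of degree at most $2d-2$.
The images of $g^{-1}(0)$ and $g^{-1}(1)$ have intersecting convex hulls, since a strictly separating hyperplane would give $\deg_\pm(g)\le 2d-2$.
For parity, $\mu_b$ can be taken uniform on the strings of parity $b$.
We fix $\mu_0,\mu_1$ and put $\mu_z:=\mu_{z_1}\times\dots\times\mu_{z_n}$ for $z\in\oi^n$.

\paragraph{Leaky algorithms.}
Our proof passes through a variant of the noisy query models of~\cite{Ros23,HLS24}.
Let $0<p<1$.
An $N$-query \emph{$p$-leaky algorithm} has the usual quantum registers and a classical \emph{record} $\tau$, initially empty.
It repeats the following $N$ times.
\begin{enumerate}[label=(\roman*)]
\item Apply a unitary $U_\tau$ that depends only on the current record.
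\item With probability $p$, independently of everything else, measure the block index $i$ in the query register and append it to $\tau$. We call this a \emph{leak}. Otherwise append $\bot$.
\item Apply $O_x$.
\end{enumerate}
It then applies a final unitary $U_\tau$, measures its registers, and outputs a function of the result and of $\tau$.
Intermediate measurements and private coins can be included by deferring measurements.
There is no limit on how long the work register stays coherent.
Let $\leak{f\circ g}$ be the least $N$ for which such an algorithm computes $f\circ g$ with error at most $1/3$.

\subsection{Results}\label{subsec:res}

Our starting point is the following conjecture.

\begin{conjecture}[{Sun and Zheng~\cite[Conjecture 1.6]{SZ19}}]\label{conj:sz}
There is a constant $C$ such that, for every $q$ and every partial Boolean function $f$ on $n$ bits,
$\hyb{f\circ\Xor_{Cq\log n}}{q}=\Omega(\cla{f}\cdot q\log n)$.
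\end{conjecture}

Their Theorem 1.7 states that $\hyb{\func{BoolSimon}_n\circ\Xor_{C\log n}}{1}=\tomega(\sqrt n)$ for a large constant $C$, where $\func{BoolSimon}_n$ is a decision version of Simon's problem on $n$ input bits.
Our main theorem allows any outer function, any gadget and any $q$.

\begin{theorem}\label{thm:main}
Let $f$ and $g$ be nonconstant partial Boolean functions and let $d=\lceil\deg_\pm(g)/2\rceil$.
For every $q\ge1$ and $0<\eta\le1$,
\[
\hyb{f\circ g}{q}=\Omega\!\left(\eta^2\,d\,\cla{f}^{\,1-(1+\eta)q/d}\right),
\]
where the hidden constant is absolute.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:hybrid}.
Two choices of $\eta$ give the results for parity.

\begin{corollary}\label{cor:xor}
Let $f$ be a nonconstant partial Boolean function.
\begin{enumerate}[label=(\roman*)]
\item If $c>0$ and $m\ge cq\log(2\cla{f})$, then
\[
\hyb{f\circ\Xor_m}{q}=\Theta_c(m\,\cla{f})=\Theta_c(\cla{f\circ\Xor_m}).
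\]
In particular, Conjecture~\ref{conj:sz} holds, with any constant $C>0$.
\item If $m>2q$, then
\[
\hyb{f\circ\Xor_m}{q}=\Omega\!\left(\frac{m\,\cla{f}^{\,1-q/\lceil m/2\rceil}}{\log^2(2\cla{f})}\right).
\]
\end{enumerate}
\end{corollary}

Part (ii) applies as soon as a single subroutine cannot compute the parity.
On the other hand, the Forrelation function $\For_n$ satisfies $\hyb{\For_n\circ\Xor_m}{q}=\bigo(m)$ for $m\le q$ (Lemma~\ref{lem:upper}).
So for every fixed $q$, parities of length at most $q$ leave room for exponential speedups, and parities of length greater than $2q$ rule out all superpolynomial ones.

\paragraph{Separations.}
The next corollary extends the separation of Sun and Zheng to all $q$.
For $q=1$ it also shows that a parity of three bits gives an exponential separation.

\begin{corollary}\label{cor:explicit}
Let $f$ be $\func{BoolSimon}_n$ or $\For_n$. Then $\qua{f\circ\Xor_m}\le m\polylog n$, whereas
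\[
\hyb{f\circ\Xor_m}{q}=
\begin{cases}
m\cdot\tomega(\sqrt n)&\text{if } m\ge q\log n,\\
m\cdot\tomega(n^{1/4})&\text{if } m\ge 4q-1.
\end{cases}
\]
\end{corollary}

Taking $q=\log^k n$ gives the query separations that~\cite{SZ19} ask for as a route to an oracle hierarchy for the size of quantum subcircuits.

For total functions, the $\func{Or}$ function gives a quadratic gap between $\hyb{f}{q}$ and $\qua{f}$ for fixed $q$~\cite{SZ19}.
We show that the largest gap has the same exponent as for classical algorithms.

\begin{corollary}\label{cor:total}
Fix $q\ge1$.
Let $\alpha_q$ be the infimum of the $\alpha$ such that $\hyb{f}{q}=\bigo(\qua{f}^\alpha)$ for all total $f$, and define $\alpha_{\mathrm R}$ in the same way with $\cla{f}$ in place of $\hyb{f}{q}$.
Then $\alpha_q=\alpha_{\mathrm R}$.
\end{corollary}

It is known that $3\le\alpha_{\mathrm R}\le4$~\cite{BS21,SSW21,ABKRT21}, and the recent preprint~\cite{Ope26} gives $\alpha_{\mathrm R}=4$.

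\paragraph{Simulating leaky algorithms.}
All of these results rest on the following theorem, which is proved in Section~\ref{sec:leaky}.
Its bounds do not involve $n$.

\begin{theorem}\label{thm:leaky}
Let $0<p<1$ and $0<\delta\le1/6$, and let $\algo$ be an $N$-query $p$-leaky algorithm on $nm$ bits.
There is a randomized decision tree $\algo^\star$ on $n$ bits such that, for every $z\in\oi^n$,
\begin{enumerate}[label=(\roman*)]
\item $\algo^\star(z)$ makes at most $N/(\delta^2d)$ queries in expectation, and
\item the distribution of $\algo^\star(z)$ and the distribution of $\algo(x)$ for $x\sim\mu_z$ are at distance at most
\[
2\sqrt{\frac{N}{\delta d}\,(1-p)^{(1-3\delta)d}} .
\]
\end{enumerate}
\end{theorem}

This also gives a composition theorem for noisy queries.
Its upper bound shows that the second term of the minimum cannot be removed, and is optimal up to a constant factor in the exponent.

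\begin{corollary}\label{cor:noisy}
For nonconstant $f$ and $0<\delta\le1/6$,
\[
\leak{f\circ g}=\Omega_\delta\!\left(d\cdot\min\{\cla{f},\,(1-p)^{-(1-3\delta)d}\}\right).
\]
Moreover, $\leak{\For_n\circ\Xor_m}=\bigo(m(1-p)^{-m})$.
\end{corollary}

\subsection{Notation and convention}

We write $[n]=\{1,\dots,n\}$, and $\log$ is to base two.
A subscript on asymptotic notation lists the parameters on which the constant depends, and $\tomega$ hides factors polylogarithmic in $n$.
The distance between two distributions is always total variation distance.
Amplitudes are real, which loses no generality.
For symmetric operators, $A\succeq B$ means that $A-B$ is positive semidefinite.
An operator on one factor of a tensor product is extended by the identity on the others.
For a record $\tau$ and a symbol $e\in[n]\cup\{\bot\}$, we write $\tau e$ for $\tau$ followed by $e$, and $h_i(\tau)$ for the number of occurrences of $i$ in $\tau$.

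\section{Classical simulation of leaky algorithms}\label{sec:leaky}

We outline the simulation in Section~\ref{subsec:leaky.idea}.
Section~\ref{subsec:leaky.proof} contains the proof of Theorem~\ref{thm:leaky}.

\subsection{Idea}\label{subsec:leaky.idea}

Sun and Zheng proposed to charge each node's queries to the blocks, and to query $z_i$ once block $i$ has been charged enough.
They also found an obstacle to this plan~\cite[Section 4.3]{SZ19}.
A subroutine can first read an address and then query the block at that address.
Charges fixed in advance are then spread over exponentially many blocks, although the subroutine keeps returning to the same one.

We keep their plan and let the leaks do the charging.
The simulator queries $z_i$ when block $i$ has leaked $k$ times, for a suitable threshold $k$, and until then it pretends that $z_i=0$.
Leaks are produced by the run itself, so they follow whichever address the input specifies.

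\paragraph{Levels.}
View the state of the algorithm as a function of the random input, as in the adversary method~\cite{Amb02} and Zhandry's compressed oracle~\cite{Zha19}.
Call its degree in the variables of block $i$ the \emph{level} of that block.
A query to the block raises its level by at most one~\cite{BBCMW01}.
By~\eqref{eq:moments}, polynomials of degree less than $d$ have the same inner products under $\mu_0$ and $\mu_1$.
So the pretence $z_i=0$ is harmless while the level is below $d$.

Each block therefore runs a race between its level $s$ and its number of leaks $h$.
We lose if $s$ reaches $d$ before $h$ reaches $k$.
Since every query leaks with probability $p$, this should have probability roughly $(1-p)^d$ when $k$ is a small fraction of $pd$.
We follow the race with the weight $\theta^h(\lambda^s-1)$, where $\lambda>1>\theta$ are chosen so that leaks cancel the growth of $\lambda^s$ on average.
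The weight vanishes on untouched blocks, so no union bound over $n$ blocks is needed.
Exponential weights on such a chain of subspaces come from the multiplicative adversary method~\cite{Spa08,MR13}, which~\cite{SZ19} also use.
What we add is the discount for leaks, and its use to steer a simulation.

\paragraph{Comparing the two runs.}
Summing the error query by query with the triangle inequality would lose too much to cover all $d>q$.
We instead place the real state $\psi$ and the simulated state $\varphi$ in one space, and show that their average $(\psi+\varphi)/2$ keeps almost all of its norm.
Progress measures that follow the common part of two noisy runs were used for search in~\cite{RS08,Ros23}.

\subsection{Proof of Theorem~\ref{thm:leaky}}\label{subsec:leaky.proof}

\paragraph{Parameters.}
Put $a:=-\ln(1-p)$, so that $a\ge p$. Define
\[
\lambda:=e^{(1-\delta)a},\qquad
\theta:=\frac{\lambda^{-1}-(1-p)}{p},\qquad
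k:=1+\left\lfloor\frac{\delta ad}{a+\ln(1/\delta)}\right\rfloor,\qquad
\gamma:=\frac{\theta^{1-k}}{\lambda+\lambda^2+\dots+\lambda^d}.
\]
Since $1-p<\lambda^{-1}<1$, we have $0<\theta<1$. By definition,
\begin{equation}\label{eq:balance}
1-p+p\theta=\lambda^{-1}.
\end{equation}

\begin{lemma}\label{lem:param}
$\displaystyle \frac pk\le\frac1{\delta^2d}$ \quad and \quad $\displaystyle\gamma\le\frac{(1-p)^{(1-3\delta)d}}{\delta d}$.
\end{lemma}
\begin{proof}
Using $p\le1$, $p\le a$ and $1+\ln(1/\delta)\le1/\delta$, we get
\[
\frac pk\le\frac{p\,(a+\ln(1/\delta))}{\delta ad}\le\frac{1+\ln(1/\delta)}{\delta d}\le\frac1{\delta^2d}.
\]
Next, $\theta=(1-p)(e^{\delta a}-1)/p\ge\delta e^{-a}$.
Hence $\theta^{1-k}\le e^{(k-1)(a+\ln(1/\delta))}\le e^{\delta ad}$.
At least $\delta d$ of the integers $1,\dots,d$ are at least $(1-\delta)d$, so $\lambda+\dots+\lambda^d\ge\delta d\,e^{(1-\delta)^2ad}$.
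The bound on $\gamma$ follows because $(1-\delta)^2-\delta\ge1-3\delta$.
\end{proof}

\paragraph{One space for both values of a block.}
For $b\in\oi$, let $L_b$ be the space of real functions on $\supp\mu_b$, with inner product $\ip{v}{v'}=\expt_{\mu_b}[vv']$.
If $P$ and $P'$ are polynomials of degree at most $d-1$, then $\expt_{\mu_0}[PP']=\expt_{\mu_1}[PP']$ by~\eqref{eq:moments}.
Thus $P|_{\supp\mu_0}\mapsto P|_{\supp\mu_1}$ is a well-defined isometry between the subspaces of $L_0$ and $L_1$ that such polynomials represent.
We identify these two subspaces.
For $0\le s\le d-1$, let $V_s$ be the part represented by polynomials of degree at most $s$.

Write $L_b=V_{d-1}\oplus L_b'$ as an orthogonal sum, and form the orthogonal sum
\[
H:=V_{d-1}\oplus L_0'\oplus L_1' .
\]
It contains both $L_0$ and $L_1$.
Set $V_{-1}:=\{0\}$ and $V_d:=H$, and let $\Pi_s$ be the orthogonal projector onto $V_s$.
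For $0\le s\le d$, \emph{level $s$} is the orthogonal complement of $V_{s-1}$ in $V_s$.
Level $0$ is spanned by the constant function $\mathbf 1$, a unit vector.

For $j\in[m]$, let $X_j^{(b)}$ act on $L_b$ as multiplication by $(-1)^{y_j}=1-2y_j$, and on $L'_{1-b}$ as the identity.
This is a unitary operator on $H$.
Multiplication by $1-2y_j$ raises the degree by at most one, so
\begin{equation}\label{eq:agree}
X_j^{(0)}v=X_j^{(1)}v\in V_s\qquad\text{for all } v\in V_{s-1} \text{ and } 0\le s\le d-1 .
\end{equation}

\paragraph{The real run.}
Let $G$ be the space of the quantum registers of $\algo$, with initial state $\ket{\mathrm{init}}$.
We use the Hadamard basis for the answer register, in which $O_x\ket{i,j,c}=(-1)^{cx_{i,j}}\ket{i,j,c}$.
For $z\in\oi^n$ define a unitary on $G\otimes H^{\otimes n}$ by
\[
O^{z}:=\sum_{i,j,c}\ket{i,j,c}\bra{i,j,c}\otimes\bigl(X_j^{(z_i)}\bigr)^{c},
\]
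where the last operator acts on the $i$th copy of $H$.
Let $P_i$ project onto block index $i$ in the query register.
Put $M_\bot:=\sqrt{1-p}\,I$ and $M_i:=\sqrt p\,P_i$, so that $\sum_eM_e^\dagger M_e=I$.

Fix $z$, and define a vector for each record by
\[
\psi_\varnothing:=\ket{\mathrm{init}}\otimes\mathbf 1^{\otimes n},\qquad
\psi_{\tau e}:=O^zM_eU_\tau\psi_\tau .
\]
These vectors lie in $G\otimes L_{z_1}\otimes\dots\otimes L_{z_n}$.
That is the space of $G$-valued functions on $\supp\mu_z$, with the inner product averaged over $\mu_z$.
By induction, $\psi_\tau(x)$ is the unnormalized state of $\algo$ on input $x$ when the record is $\tau$.
Therefore measuring $\tau$ and $G$ in the unit vector
\[
\psi:=\bigoplus_{|\tau|=N}U_\tau\psi_\tau
\]
gives the distribution of the final record and measurement result of $\algo$ on $x\sim\mu_z$.

\paragraph{The classical algorithm.}
For a record $\tau$, define $z^\tau\in\oi^n$ by $z^\tau_i=z_i$ if $h_i(\tau)\ge k$, and $z^\tau_i=0$ otherwise.
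Define
\[
\varphi_\varnothing:=\psi_\varnothing,\qquad
\varphi_{\tau e}:=O^{z^{\tau e}}M_eU_\tau\varphi_\tau,\qquad
\varphi:=\bigoplus_{|\tau|=N}U_\tau\varphi_\tau .
\]
For every $t$ we have $\sum_{|\tau|=t}\norm{\varphi_\tau}^2=1$.

The algorithm $\algo^\star$ stores a record $\tau$ and a classical description of $\varphi_\tau$.
Starting from the empty record, it repeats the following $N$ times.
\begin{enumerate}[label=(\roman*)]
\item Choose $e$ with probability $\norm{M_eU_\tau\varphi_\tau}^2/\norm{\varphi_\tau}^2$.
\item If $e\ne\bot$ and $h_e(\tau e)=k$, query $z_e$.
\item Compute $\varphi_{\tau e}$ and replace $\tau$ by $\tau e$.
\end{enumerate}
Step (iii) uses only bits of $z$ that have been queried.
Finally, $\algo^\star$ samples the result of measuring $G$ in $U_\tau\varphi_\tau/\norm{\varphi_\tau}$, and outputs what $\algo$ would output.

By induction, $\algo^\star$ reaches $\tau$ with probability $\norm{\varphi_\tau}^2$.
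Its output is thus obtained from $\varphi$ by the same measurement that gives the output of $\algo$ from $\psi$.
In each step $e\ne\bot$ has probability exactly $p$, and each query to $z$ is preceded by $k$ leaks of its own block.
The expected number of queries is therefore at most $Np/k$.
With Lemma~\ref{lem:param}, this proves part (i) of the theorem.

\paragraph{Potential function.}
For integers $s,h\ge0$, define
\[
u(s,h):=\theta^{\,h-k+1}\,\frac{\lambda^s-1}{\lambda^d-1},
\qquad
w(s,h):=\begin{cases}\max\{0,\,1-u(s,h)\}&\text{if } h<k,\\ 1&\text{if } h\ge k.\end{cases}
\]
The function $w$ takes values in $[0,1]$, is nonincreasing in $s$, and satisfies $w(0,h)=1$.
If $h<k$ and $s\ge d$, then $u(s,h)\ge1$ and so $w(s,h)=0$.

Let $W_h$ be the operator on $H$ that multiplies level $s$ by $w(s,h)$.
Let $W_h^+$ be the one that multiplies level $s$ by $w(s+1,h)$.
Define
\[
\Gamma_\tau:=\bigotimes_{i=1}^nW_{h_i(\tau)},\qquad
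\chi_\tau:=\frac{\psi_\tau+\varphi_\tau}2,\qquad
\Phi(t):=\sum_{|\tau|=t}\ip{\chi_\tau}{\Gamma_\tau\chi_\tau}.
\]
Then $\Phi(0)=1$ and $0\preceq\Gamma_\tau\preceq I$.
The main estimate is the following lemma, whose proof we postpone.

\begin{lemma}\label{lem:step}
$\Phi(t+1)\ge\Phi(t)-\gamma$ for $0\le t<N$.
\end{lemma}

It gives $\norm{(\psi+\varphi)/2}^2\ge\Phi(N)\ge1-N\gamma$.
By the parallelogram law, $\norm{\psi-\varphi}^2\le4N\gamma$.
If $\{E_o\}$ is the projective measurement that produces the output, then by Cauchy--Schwarz
\[
\frac12\sum_o\left|\norm{E_o\psi}^2-\norm{E_o\varphi}^2\right|
\le\frac12\sum_o\norm{E_o(\psi-\varphi)}\bigl(\norm{E_o\psi}+\norm{E_o\varphi}\bigr)
\le\norm{\psi-\varphi}\le2\sqrt{N\gamma}.
\]
With Lemma~\ref{lem:param}, this proves part (ii).

\paragraph{Decay of $\Phi$.}
It remains to prove Lemma~\ref{lem:step}.
We need two facts about a single block.
The first says that a query costs at most one level, even if the two runs disagree on the value of the block.

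\begin{lemma}\label{lem:level}
Let $h\ge0$, $j\in[m]$ and $b,b',c\in\oi$, and assume that $b=b'$ if $h\ge k$.
Put $X=(X_j^{(b)})^c$ and $X'=(X_j^{(b')})^c$.
For every auxiliary space $F$ and all $\xi,\zeta\in F\otimes H$,
\[
\ip{X\xi+X'\zeta}{W_h(X\xi+X'\zeta)}\ge\ip{\xi+\zeta}{W_h^+(\xi+\zeta)} .
\]
\end{lemma}
\begin{proof}
If $h\ge k$, then $W_h=W_h^+=I$ and $X=X'$, so the two sides are equal.

Suppose that $h<k$, and put $\omega_s:=w(s,h)-w(s+1,h)\ge0$.
Since $w(s,h)=0$ for $s\ge d$,
\[
W_h=\sum_{s=0}^{d-1}\omega_s\Pi_s,\qquad W_h^+=\sum_{s=0}^{d-1}\omega_s\Pi_{s-1}.
\]
It is therefore enough to show that $\norm{\Pi_s(X\xi+X'\zeta)}\ge\norm{\Pi_{s-1}(\xi+\zeta)}$ for $0\le s\le d-1$.
Let $v:=\Pi_{s-1}(\xi+\zeta)$.
We have $Xv=X'v\in F\otimes V_s$, by~\eqref{eq:agree} if $c=1$ and trivially if $c=0$.
As $X$ and $X'$ are unitary,
\[
\norm v^2=\ip{v}{\xi}+\ip{v}{\zeta}
=\ip{Xv}{X\xi}+\ip{X'v}{X'\zeta}
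=\ip{Xv}{\Pi_s(X\xi+X'\zeta)}
\le\norm v\,\norm{\Pi_s(X\xi+X'\zeta)} .\qedhere
\]
\end{proof}

The second fact says that the chance of a leak pays for that level.

\begin{lemma}\label{lem:race}
$(1-p)W_h^++pW_{h+1}^+\succeq W_h-\gamma I$ for every $h\ge0$.
\end{lemma}
\begin{proof}
All these operators act as scalars on each level, so we must show that
\[
(1-p)\,w(s+1,h)+p\,w(s+1,h+1)\ge w(s,h)-\gamma .
\]
This is clear if $h\ge k$ or $w(s,h)=0$.
Otherwise $w(s,h)=1-u(s,h)$.
By~\eqref{eq:balance},
\begin{align*}
(1-p)\,u(s+1,h)+p\,u(s+1,h+1)
&=\theta^{\,h-k+1}\,\frac{\lambda^s-\lambda^{-1}}{\lambda^d-1}\\
&=u(s,h)+\theta^{\,h-k+1}\,\frac{1-\lambda^{-1}}{\lambda^d-1}\\
&=u(s,h)+\theta^h\gamma\ \le\ u(s,h)+\gamma .
\end{align*}
Since $w\ge1-u$ everywhere, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Fix $\tau$ of length $t$ and write $h_i=h_i(\tau)$.
Expand along the query and answer registers:
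\[
U_\tau\psi_\tau=\sum_{i,j,c}\ket{i,j,c}\otimes\xi_{ijc},\qquad
U_\tau\varphi_\tau=\sum_{i,j,c}\ket{i,j,c}\otimes\zeta_{ijc}.
\]
The query operators, the $M_e$ and the $\Gamma_{\tau e}$ are block diagonal with respect to $(i,j,c)$.
So $\sum_e\ip{\chi_{\tau e}}{\Gamma_{\tau e}\chi_{\tau e}}$ is a sum of separate contributions from the triples $(i,j,c)$.

Fix a triple and abbreviate $\xi=\xi_{ijc}$ and $\zeta=\zeta_{ijc}$.
It contributes only to $e=\bot$, with weight $1-p$, and to $e=i$, with weight $p$.
In these two cases the number of leaks of block $i$ becomes $h'=h_i$ and $h'=h_i+1$, respectively, and the other counts do not change.
Hence $\Gamma_{\tau e}=B\otimes W_{h'}$, where $B:=\bigotimes_{i'\ne i}W_{h_{i'}}$ satisfies $0\preceq B\preceq I$.

The real query applies $(X_j^{(b)})^c$ to the $i$th copy of $H$, with $b=z_i$.
The simulated query applies $(X_j^{(b')})^c$, with $b'=z_i^{\tau e}$, and $b'=b$ whenever $h'\ge k$.
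Both operators commute with $B$.
We may therefore apply Lemma~\ref{lem:level} to $B^{1/2}\xi$ and $B^{1/2}\zeta$, once for each of the two values of $e$.
The contribution of the triple is at least
\[
\frac14\ip{\xi+\zeta}{\Bigl(B\otimes\bigl((1-p)W_{h_i}^++pW_{h_i+1}^+\bigr)\Bigr)(\xi+\zeta)}
\ \ge\ \frac14\ip{\xi+\zeta}{\Gamma_\tau(\xi+\zeta)}-\frac\gamma4\norm{\xi+\zeta}^2,
\]
where the inequality uses Lemma~\ref{lem:race} and $0\preceq B\preceq I$.

Now sum over the triples.
Since $U_\tau$ acts only on $G$, it commutes with $\Gamma_\tau$, and we obtain
\[
\sum_e\ip{\chi_{\tau e}}{\Gamma_{\tau e}\chi_{\tau e}}\ge\ip{\chi_\tau}{\Gamma_\tau\chi_\tau}-\gamma\norm{\chi_\tau}^2 .
\]
Summing over $\tau$ and using $\sum_{|\tau|=t}\norm{\chi_\tau}^2\le1$ completes the proof.
\end{proof}

\section{From randomized to hybrid query complexity}\label{sec:hybrid}

Section~\ref{subsec:hybrid.idea} explains how the limit on subroutines is used, and Section~\ref{subsec:hybrid.proof} proves Theorem~\ref{thm:main}.
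The corollaries are derived in Section~\ref{subsec:hybrid.cor}, and Section~\ref{subsec:hybrid.disc} lists what remains open.

\subsection{Idea}\label{subsec:hybrid.idea}

Between subroutines the state of a hybrid tree is classical.
The tree can therefore be run with leaky queries, by restarting the current subroutine after every leak.
This reduction is due to Hamoudi, Liu and Sinha~\cite[Proposition 3.4]{HLS24} and is also used in~\cite{AGK26}.
Both papers take $p$ of order $1/q$, so that restarting costs a constant factor.
With that choice, Theorem~\ref{thm:leaky} needs a gadget that is longer than $q$ by a logarithmic factor.

We allow a larger $p$.
Restarting then multiplies the number of queries by $K=(1-p)^{-q}$, while the squared error in Theorem~\ref{thm:leaky} gains a factor of about $(1-p)^d=K^{-d/q}$.
For a tree of cost $T$ the squared error is thus roughly $(T/d)\,K^{1-d/q}$.
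Whenever $d>q$, a large enough $K$ makes it small.
Taking $K\approx(T/d)^{q/(d-q)}$ leads to about $KT/d\approx(T/d)^{d/(d-q)}$ classical queries.

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:hybrid.proof}

We first record the restart reduction for general $p$, and dispose of trees of small cost.

\begin{lemma}\label{lem:restart}
Let $\tree$ be a $q$-limited tree of cost $T$ on $nm$ bits, and let $K=(1-p)^{-q}$.
For every $N\ge1$ there is an $N$-query $p$-leaky algorithm whose output distribution is within distance $KT/N$ of that of $\tree$ on every input.
\end{lemma}
\begin{proof}
Evaluate $\tree$ with leaky queries.
When a leak occurs, abandon the current attempt and restart the subroutine of the current node on fresh registers.
If that subroutine makes $t\le q$ queries, an attempt has no leak with probability $(1-p)^t\ge1/K$, independently of the input and the state.
An attempt without leaks is an ideal run of the subroutine.
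So the outcome at the node has the correct distribution, and the node uses at most $Kt$ queries in expectation.

By induction on the tree, the whole process has the output distribution of $\tree$ and uses at most $KT$ queries in expectation.
Cut it off after $N$ queries with an arbitrary output, and pad with dummy queries if it ends earlier.
By Markov's inequality, it is cut off with probability at most $KT/N$.
\end{proof}

\begin{lemma}\label{lem:small}
If a hybrid tree has cost $T<d$, then its output distribution on $x\sim\mu_z$ does not depend on $z$.
\end{lemma}
\begin{proof}
Each outcome probability of a $t$-query quantum algorithm is a polynomial of degree at most $2t$ in $x$~\cite{BBCMW01}.
Hence each leaf is reached with a probability of degree at most $2T\le2d-2$.
The expectation of a monomial under $\mu_z$ factors over the blocks, and by~\eqref{eq:moments} no factor depends on $z$.
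\end{proof}

The next theorem simulates the output distribution of any hybrid tree, so it applies to search and sampling problems as well.

\begin{theorem}\label{thm:sim}
Let $0<\eps,\eta\le1$, and suppose that $\rho:=(1+\eta)q/d<1$.
For every $q$-limited tree $\tree$ of cost $T$ on $nm$ bits, there is a randomized decision tree on $n$ bits of depth at most
\[
\left(\frac{7776\,T}{\eps^3\eta^2d}\right)^{1/(1-\rho)}
\]
whose output distribution on every $z\in\oi^n$ is within distance $\eps$ of that of $\tree$ on $x\sim\mu_z$.
\end{theorem}
\begin{proof}
If $T<d$, no query is needed, by Lemma~\ref{lem:small}.
Assume that $T\ge d$, and set
\[
\delta:=\frac\eta6,\qquad \eps_0:=\frac\eps3,\qquad
A:=\frac{8T}{\eps_0^3\delta^2d}=\frac{7776\,T}{\eps^3\eta^2d}>1,\qquad
K:=A^{\rho/(1-\rho)}>1 .
\]
Choose $p\in(0,1)$ with $(1-p)^{-q}=K$, and let $N:=\lceil KT/\eps_0\rceil\le2KT/\eps_0$.
Lemma~\ref{lem:restart} gives an $N$-query $p$-leaky algorithm $\algo$ within distance $\eps_0$ of $\tree$.
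Let $\algo^\star$ be its simulation from Theorem~\ref{thm:leaky}.

We have $1-3\delta=1-\eta/2\ge1/(1+\eta)$.
Hence $(1-3\delta)d\ge q/\rho$, and $(1-p)^{(1-3\delta)d}\le K^{-1/\rho}$.
The square of the distance between $\algo^\star$ and $\algo$ is therefore at most
\[
\frac{4N}{\delta d}\,K^{-1/\rho}\le\frac{8T}{\eps_0\delta d}\,K^{-(1-\rho)/\rho}=\frac{8T}{\eps_0\delta d\,A}\le\eps_0^2 .
\]
The expected number of queries of $\algo^\star$ is at most
\[
\frac N{\delta^2d}\le\frac{2KT}{\eps_0\delta^2d}=\frac{\eps_0^2}4\,KA .
\]
Stop $\algo^\star$, with an arbitrary output, if it tries to make more than $KA=A^{1/(1-\rho)}$ queries.
By Markov's inequality this happens with probability at most $\eps_0$.
The three errors add up to at most $\eps$.
\end{proof}

Now let $\tree$ be a $q$-limited tree of cost $T$ that computes $f\circ g$.
If $z$ is in the domain of $f$, then every $x\in\supp\mu_z$ is in the domain of $f\circ g$ and has value $f(z)$.
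Since $f$ is nonconstant, Lemma~\ref{lem:small} gives $T\ge d$.
As $\cla{f}\ge1$, this proves Theorem~\ref{thm:main} when $\rho=(1+\eta)q/d\ge1$.

When $\rho<1$, apply Theorem~\ref{thm:sim} with $\eps=1/12$.
The resulting randomized tree computes $f$ with error at most $5/12$.
By majority voting, its depth is at least $c_0\cla{f}$ for an absolute constant $0<c_0\le1$.
Therefore
\[
\frac{7776\cdot12^3\,T}{\eta^2d}\ge\bigl(c_0\cla{f}\bigr)^{1-\rho}\ge c_0\,\cla{f}^{1-\rho},
\]
which is the claimed bound.\qed

\subsection{Proofs of the corollaries}\label{subsec:hybrid.cor}

We use two known pairs of bounds.
The first is $\hyb{\For_n}{1}=\bigo(1)$ and $\cla{\For_n}=\Omega(\sqrt n/\log n)$~\cite{AA18}.
The second is $\qua{\func{BoolSimon}_n}=\bigo(\log^2n)$ and $\cla{\func{BoolSimon}_n}=\tomega(\sqrt n)$~\cite[Section 4.2]{SZ19}.

\begin{lemma}\label{lem:upper}
For every $f$ and $m$, we have $\cla{f\circ\Xor_m}\le m\,\cla{f}$ and $\qua{f\circ\Xor_m}\le m\,\qua{f}$.
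If $m\le q$, then $\hyb{f\circ\Xor_m}{q}\le m\,\hyb{f}{1}$.
\end{lemma}
\begin{proof}
Replace each query to $z_i$ by $m$ queries that add $x_{i,1},\dots,x_{i,m}$ to the answer register in turn.
This implements the query exactly, also in superposition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:xor}]
Write $R=\cla{f}$ and $d=\lceil m/2\rceil$.
For (i), take $\eta=1$ in Theorem~\ref{thm:main}.
Then $R^{-2q/d}\ge R^{-4q/m}\ge2^{-4/c}$, so
\[
\Omega_c(mR)\le\hyb{f\circ\Xor_m}{q}\le\cla{f\circ\Xor_m}\le mR .
\]
Conjecture~\ref{conj:sz} follows because $\log(2R)\le2\log n$ for $n\ge2$; constant functions are trivial.

For (ii), take $\eta=1/\ln(eR)$.
Since $q<d$, we have $R^{-\eta q/d}\ge R^{-\eta}\ge1/e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The upper bound follows from Lemma~\ref{lem:upper}.
The first lower bound is Corollary~\ref{cor:xor}(i).
If $m\ge4q-1$, then $m>2q$ and $q/\lceil m/2\rceil\le1/2$, so the second follows from Corollary~\ref{cor:xor}(ii).
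\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
Since $\hyb{f}{q}\le\cla{f}$, we have $\alpha_q\le\alpha_{\mathrm R}$.
Conversely, let $\alpha>\alpha_q$ and let $f$ be total and nonconstant.
Put $m=q\lceil\log(2\cla{f})\rceil$.
The function $F=f\circ\Xor_m$ is total, so Corollary~\ref{cor:xor}(i) and Lemma~\ref{lem:upper} give
\[
\cla{f}=\bigo(\hyb{F}{q})=\bigo_{q,\alpha}(\qua{F}^\alpha)=\bigo_{q,\alpha}\bigl(\qua{f}^\alpha\log^\alpha(2\cla{f})\bigr).
\]
Thus $\alpha_{\mathrm R}\le\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noisy}]
Consider an $N$-query $p$-leaky algorithm for $f\circ g$.
If
\[
N>\frac{\delta d}{48^2}\,(1-p)^{-(1-3\delta)d},
\]
the lower bound holds.
Otherwise the distance in Theorem~\ref{thm:leaky} is at most $1/24$.
Stopping $\algo^\star$ after $24N/(\delta^2d)$ queries adds at most $1/24$ to the error.
This gives an algorithm for $f$ with error at most $5/12$, so $N=\Omega(\delta^2d\,\cla{f})$.

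For the upper bound, Lemma~\ref{lem:upper} and repetition give an $m$-limited tree of cost $T=\bigo(m)$ that computes $\For_n\circ\Xor_m$ with error at most $1/6$.
Apply Lemma~\ref{lem:restart} with $q=m$ and $N=\lceil6(1-p)^{-m}T\rceil$.
\end{proof}

\subsection{Discussion}\label{subsec:hybrid.disc}

Our bounds for parity leave two ranges of $m$ unsettled.

\paragraph{Parities of length between $q$ and $2q$.}
We do not know whether superpolynomial speedups survive when $q<m\le2q$.
In this range one subroutine can compute the parity of a randomly chosen block.
The attempt that succeeds in Lemma~\ref{lem:restart} has no leak, so it does not tell the simulator which bit to query.
A different rule for querying $z$ would be needed.

\paragraph{The loss in the exponent.}
For $2q<m\ll q\log\cla{f}$, our lower bound is smaller than the upper bound $m\,\cla{f}$ by a factor of about $\cla{f}^{2q/m}$.
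We have no example showing that a loss is necessary.
It is possible that $\hyb{f\circ\Xor_m}{q}=\Theta(m\,\cla{f})$ for all $m\ge Cq$, with an absolute constant $C$.
By Corollary~\ref{cor:noisy}, the corresponding statement for leaky algorithms with $p$ of order $1/q$ is false.
A proof would therefore have to use the hard limit on subroutines, as ours does through the choice of $p$, but without paying the factor $K$.

\end{document}
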